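\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\integers}{{\mathbf Z}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SlMGL}{\mathrm{(SlMGL)}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title{\bf Slices of motivic Landweber spectra via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

We give a short proof of Spitzweck's theorem \cite[Theorem 6.1]{Sp-slices}
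that Voevodsky's conjecture on the slices of $\MGL$
\cite[Conjecture 5]{Voe}, taken relative to the zeroth slice, determines the
slices of all motivic Landweber spectra. The theorem is proved in its original
generality: integrally, for every Landweber exact module, and over every
Noetherian base of finite Krull dimension.

According to \cite{Sp-slices}, Hopkins and Morel had announced a result of the
same kind. The slices of $\KGL$ over perfect fields were found by Levine
\cite{Levine}. The conjecture on $\MGL$ was reduced to the Hopkins--Morel
isomorphism in \cite{Sp-rel}. Hoyois \cite{Hoyois} proved that isomorphism over
fields after inverting the characteristic exponent, and a recent preprint of
Bachmann and Hopkins \cite{BH} proves it integrally. Here the conjecture remains
a hypothesis, and these results are not used.

Spitzweck first treats $\MGL \wedge \EE$, for $\EE$ a Landweber spectrum, by
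realizing a projective resolution due to Hovey and Strickland \cite{HS} in
highly structured $\MGL$-modules. He then descends to $\EE$ along a split
cosimplicial diagram, working modulo phantom maps and using the multiplicative
structure on slices \cite{Pelaez}. A variant of this reduction, based on
Lazard's theorem on flat modules, is used by Hoyois \cite[Lemma 8.11]{Hoyois}
and Heard \cite[Lemma 3.14]{Heard} to study the slice filtration of $\EE$.
In the $2$-complete cellular category over the complex numbers, Emming
\cite{Emming} computes the slices of the motivic analogues of bounded below
spectra with even $\MU$-homology by means of filtered spectra.

Our proof works directly with the formula which defines $\EE$, namely
$\EE_*(Z) \cong \MGL_*(Z) \otimes_{\MU_*} M$. For compact $X$ the functor
$F=[X,s_0(-)]$ is a homology theory. On cellular spectra, any homology theory
is a filtered colimit of functors $\pi_{0,0}(-\wedge Z)$ with $Z$ finite
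cellular. Passing to the colimit in the defining formula gives
$$F_*(\EE) \cong F_*(\MGL) \otimes_{\MU_*} M .$$
The conjecture says that $F_*(\MGL) \cong F(\one) \otimes \MU_*$. Hence
$F_*(\EE) \cong F(\one) \otimes M$, and this is the theorem. We need no
resolution of $M$ over $\MU_*$, no descent, no module structure on $\EE$, no
products on slices and no discussion of phantom maps.

The description of homology theories as filtered colimits is standard. It goes
back to Adams \cite{Adams}; see \cite{HPS} and \cite[\S 2]{Krause} for
triangulated categories. We include its proof. Duality for finite cellular
spectra is already used with the Landweber formula in \cite{NSO}. Our
contribution is to apply these two facts to the functor $[X,s_0(-)]$. We know of
no earlier proof along these lines.

In the final section we take $F=[X,-]$ instead and recover the second result of
\cite{Sp-slices}, the cohomological Landweber formula for compact spectra.

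\section{Conventions}

Let $S$ be a Noetherian scheme of finite Krull dimension. We write $[X,Y]$ for
the group of maps in the motivic stable homotopy category $\SH(S)$, $\one$ for
the sphere spectrum, and $\Sigma_T=\Sigma^{2,1}$. Since $\SH(S)$ is compactly
generated, a map $f$ is an isomorphism if and only if $[X,f]$ is bijective for
all compact $X$. A {\em homology theory} is a homological functor
$\SH(S) \to \Ab$ which preserves sums.

A spectrum is {\em cellular} if it lies in the localizing subcategory generated
by the spheres $S^{p,q}$, and {\em finite cellular} if it lies in the thick
subcategory they generate. The spectrum $\MGL$ is cellular \cite{DI}.

We put
$$Y_n(Z)=[\one,\Sigma_T^{-n}Y \wedge Z], \qquad Y_n=Y_n(\one)=\pi_{2n,n}Y .$$
Thus an element of $Y_n$ is a map $\one \to \Sigma_T^{-n}Y$. A finite cellular
spectrum $C$ is compact and strongly dualizable, because the spheres are. So
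there are isomorphisms, natural in $C$ and $Y$,
\begin{equation} \label{dual}
[C,\Sigma_T^{-n}Y] \cong Y_n(C^\vee).
\end{equation}

Let $L=\MU_*$ be the Lazard ring, graded by $L_n=\pi_{2n}\MU$. The ring map
$\lambda \colon L \to \MGL_*$ classifying the formal group law makes $\MGL_*(Z)$
a graded $L$-module, naturally in $Z$. An unadorned tensor product of groups is
taken over $\integers$.

\section{Preliminaries on the slice filtration}

Let $f_n$ and $s_n$ be the effective cover and slice functors of
\cite[\S 2]{Voe}. We use the following standard facts.
\begin{itemize}
\item[(a)] The functor $s_0$ is exact and preserves sums, and
$\Sigma_T^{-n}s_n \cong s_0\Sigma_T^{-n}$.
\item[(b)] We have $[Z,s_0Y]=0$ for all $Y$ and all
$Z \in \Sigma_T\SH(S)^\eff$.
\item[(c)] The unit of $\MGL$ induces an isomorphism $s_0\one \cong s_0\MGL$.
\end{itemize}
Facts (a) and (b) are formal; sums are preserved because each
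$\Sigma_T^n\SH(S)^\eff$ is generated by compact objects of $\SH(S)$. Fact (c) is
\cite[Corollary 3.3]{Sp-rel}. It follows from the cell decomposition of
Grassmannians and holds unconditionally.

Put $\HH=s_0\MGL$ and identify it with $s_0\one$. Let
$\epsilon \colon \one \to \HH$ be the projection, whose fiber is $f_1\one$. By
naturality, the canonical map
$Y_n \cong \pi_{2n,n}f_nY \to \pi_{2n,n}s_nY$ sends $y$ to
$s_0(y) \circ \epsilon$.

For a torsion free abelian group $A$, let $\HH \otimes A$ be the smash product
of $\HH$ with a Moore spectrum for $A$. Explicitly, choose a free resolution
$0 \to \integers^{(J)} \to \integers^{(K)} \to A \to 0$ and take the cone of the
induced map $\bigoplus_J \HH \to \bigoplus_K \HH$. Each $a \in A$ gives a map
$\iota_a \colon \HH \to \HH \otimes A$, additive in $a$. The long exact
sequences of the cone show:
\begin{itemize}
\item[(d)] For every spectrum $W$, every homomorphism $A \to [\HH,W]$ has the
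form $a \mapsto \psi\iota_a$ for some $\psi \colon \HH \otimes A \to W$.
\item[(e)] For compact $X$ the map $[X,\HH] \otimes A \to [X,\HH \otimes A]$,
$h \otimes a \mapsto \iota_a h$, is bijective. (The Tor term vanishes since $A$
is torsion free.)
\end{itemize}

Let $\varphi \colon A \to Y_n$ be a homomorphism. By (a), a map
$\Sigma_T^n\HH \otimes A \to s_nY$ is the same as a map
$\psi \colon \HH \otimes A \to s_0\Sigma_T^{-n}Y$. As in \cite{Voe}, it is
called {\em compatible} with $\varphi$ if the two resulting homomorphisms
$A \to \pi_{2n,n}s_nY$ agree, that is, if
\begin{equation} \label{compat}
\psi \circ \iota_a \circ \epsilon = s_0(\varphi(a)) \circ \epsilon
\qquad \text{for all } a \in A.
\end{equation}

The hypothesis of \cite{Sp-slices} is the following.

\medskip
\noindent $\SlMGL$ \ {\em For every $n$ there is an isomorphism
$\Sigma_T^n\HH \otimes L_n \cong s_n\MGL$ compatible with
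$\lambda \colon L_n \to \MGL_n$.}

\section{Landweber spectra}

A graded $L$-module $M$ is {\em Landweber exact} if for every prime $p$ the
sequence $p,v_1,v_2,\ldots$ is regular on $M$. In particular each $M_n$ is
torsion free.

By a {\em Landweber spectrum} for $M$ we mean a cellular spectrum
$\EE \in \SH(S)$ together with isomorphisms of graded groups
\begin{equation} \label{land}
\theta_Z \colon \MGL_*(Z) \otimes_L M \overset{\cong}{\longrightarrow} \EE_*(Z),
\end{equation}
natural in $Z \in \SH(S)$. Its coefficient homomorphism is
$$\mu \colon M \to \EE_*, \qquad \mu(m)=\theta_\one(1 \otimes m).$$

Naumann, Spitzweck and {\O}stv{\ae}r construct such a spectrum $\EE_\integers$
over the integers, and show that its pullback to $S$ is again one; see
\cite[Theorem 8.7]{NSO}, and \cite{NSO2} for nonregular $S$. This pullback is
the spectrum considered in \cite{Sp-slices}. Nothing about its construction will
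be needed.

\section{Slices of Landweber exact theories}

\begin{thm}[Spitzweck] \label{main}
Assume $\SlMGL$. Let $M$ be a Landweber exact graded $L$-module and $\EE$ a
Landweber spectrum for $M$, for example the pullback of $\EE_\integers$. Then
for every $n \in \integers$ there is an isomorphism
$$\Sigma_T^n\HH \otimes M_n \cong s_n\EE$$
compatible with $\mu \colon M_n \to \EE_n$. Moreover, every map
$\Sigma_T^n\HH \otimes M_n \to s_n\EE$ compatible with $\mu$ is an isomorphism.
\end{thm}

The proof is given in the next section. As in \cite[Corollary 6.2]{Sp-slices},
we obtain the slices of homotopy algebraic $K$-theory.

\begin{cor}
Under $\SlMGL$ there are isomorphisms $\Sigma_T^n\HH \cong s_n\KGL$ compatible
with the powers of the Bott element.
\end{cor}
\begin{proof}
The spectrum $\KGL$ is cellular \cite{DI}. The Conner--Floyd isomorphism
\cite[Theorem 1.2]{SO} provides (\ref{land}) for $M=\integers[u,u^{-1}]$ with
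the multiplicative formal group law.
\end{proof}

The following lemma turns both the hypothesis and the conclusion of Theorem
\ref{main} into statements about abelian groups. Its first assertion plays the
role of \cite[Lemma 6.3]{Sp-slices}.

\begin{lem} \label{crit}
Let $A$ be a torsion free abelian group and $\varphi \colon A \to Y_n$ a
homomorphism. There exists a map $\Sigma_T^n\HH \otimes A \to s_nY$ compatible
with $\varphi$. Any such map is an isomorphism if and only if
\begin{equation} \label{test}
[X,\HH] \otimes A \to [X,s_0\Sigma_T^{-n}Y], \qquad
h \otimes a \mapsto s_0(\varphi(a)) \circ h,
\end{equation}
is bijective for every compact $X$.
\end{lem}
\begin{proof}
By (b), composition with $\epsilon$ is a bijection
$[\HH,s_0\Sigma_T^{-n}Y] \to [\one,s_0\Sigma_T^{-n}Y]$. Hence (\ref{compat}) is
equivalent to $\psi\iota_a=s_0(\varphi(a))$ for all $a$. Such a $\psi$ exists by
(d), and (e) identifies $[X,\psi]$ with (\ref{test}).
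\end{proof}

\section{Homology theories on cellular spectra}

Let $F$ be a homology theory. Let $I$ be the essentially small category of pairs
$(C,c)$ with $C$ finite cellular and $c \in F(C)$. An arrow $(C,c) \to (C',c')$
is a map $g \colon C' \to C$ with $F(g)(c')=c$.

\begin{lem} \label{colim}
The category $I$ is filtered. The natural map
$$\gamma_Y \colon \colim_{(C,c) \in I}\, [C,Y] \to F(Y),$$
which sends $y \colon C \to Y$ at the index $(C,c)$ to $F(y)(c)$, is bijective
for every cellular $Y$.
\end{lem}
\begin{proof}
The category $I$ is nonempty, and the projections give arrows from $(C,c)$ and
$(C',c')$ to $(C \oplus C',(c,c'))$. Given two arrows
$g_1,g_2 \colon (C,c) \to (C',c')$, let $k \colon C'' \to C'$ be a fiber of
$g_1-g_2$. Since $F(g_1-g_2)(c')=0$, we have $c'=F(k)(c'')$ for some $c''$. Then
$k$ is an arrow $(C',c') \to (C'',c'')$ with $g_1k=g_2k$. So $I$ is filtered.
As each $C$ is compact, the source of $\gamma$ is therefore a homology theory
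in $Y$.

Suppose $Y$ is finite cellular. Send $d \in F(Y)$ to the class of $\id_Y$ at the
index $(Y,d)$. This is a right inverse of $\gamma_Y$. It is also a left inverse,
because a map $y \colon C \to Y$ is an arrow $(Y,F(y)(c)) \to (C,c)$ which
carries $\id_Y$ to $y$.

The spectra $Y$ for which $\gamma_{Y[j]}$ is bijective for all $j$ form a
localizing subcategory, by the five lemma. It contains the spheres, hence all
cellular spectra.
\end{proof}

Put $F_n(Y)=F(\Sigma_T^{-n}Y)$. For $h \in F(\one)$ and $y \in Y_n$ put
$h \cdot y=F(y)(h) \in F_n(Y)$. This pairing is biadditive, so for a Landweber
spectrum $\EE$ with coefficients $M$ we get maps of graded groups
\begin{align*}
\kappa_\MGL &\colon F(\one) \otimes L \to F_*(\MGL), &
h \otimes l &\mapsto h \cdot \lambda(l), \\
\kappa_\EE &\colon F(\one) \otimes M \to F_*(\EE), &
h \otimes m &\mapsto h \cdot \mu(m).
\end{align*}

\begin{prop} \label{key}
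The graded group $F_*(\MGL)$ is an $L$-module, $\kappa_\MGL$ is $L$-linear, and
there is an isomorphism
$$\theta_F \colon F_*(\MGL) \otimes_L M \overset{\cong}{\longrightarrow} F_*(\EE)$$
with $\kappa_\EE=\theta_F \circ (\kappa_\MGL \otimes_L \id_M)$. In particular,
if $\kappa_\MGL$ is bijective, so is $\kappa_\EE$.
\end{prop}
\begin{proof}
By Lemma \ref{colim} and (\ref{dual}), for cellular $Y$ we have
\begin{equation} \label{formula}
F_*(Y) \cong \colim_{(C,c) \in I} Y_*(C^\vee),
\end{equation}
and the structure map $Y_* \to F_*(Y)$ at the index $(\one,h)$ is
$y \mapsto h \cdot y$.

For $Y=\MGL$ this is a colimit of graded $L$-modules. Thus $F_*(\MGL)$ is an
$L$-module and the structure maps are $L$-linear, so $\kappa_\MGL$ is
$L$-linear. Since $- \otimes_L M$ commutes with colimits, the isomorphisms
$\theta_{C^\vee}$ of (\ref{land}) give an isomorphism
$$\theta_F \colon F_*(\MGL) \otimes_L M
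\cong \colim_I \big(\MGL_*(C^\vee) \otimes_L M\big)
\cong \colim_I \EE_*(C^\vee) \cong F_*(\EE).$$
At the index $(\one,h)$ we read off
$$\theta_F\big((h \cdot 1) \otimes m\big)=h \cdot \theta_\one(1 \otimes m)
=h \cdot \mu(m).$$
This is the asserted formula for $\kappa_\EE$, under the identification
$F(\one) \otimes M=(F(\one) \otimes L) \otimes_L M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be compact. By (a), $F=[X,s_0(-)]$ is a homology theory, and
$F(\one)=[X,\HH]$. In degree $n$, the maps $\kappa_\MGL$ and $\kappa_\EE$ are the
maps (\ref{test}) for $\lambda \colon L_n \to \MGL_n$ and
$\mu \colon M_n \to \EE_n$. By $\SlMGL$ and Lemma \ref{crit}, $\kappa_\MGL$ is
bijective. By Proposition \ref{key}, so is $\kappa_\EE$. This holds for every
compact $X$, so Lemma \ref{crit} gives the theorem.
\end{proof}

\begin{rem}
For the pullback of $\EE_\integers$ along
$\pi \colon S \to \mathrm{Spec}(\integers)$, the formula (\ref{land}) is needed
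only over $\integers$. Indeed, one can apply Proposition \ref{key} in
$\SH(\integers)$ to the homology theory $[X,s_0\pi^*(-)]$, for $X$ compact in
$\SH(S)$, and conclude in the same way.
\end{rem}

\section{Cohomological Landweber exactness}

Proposition \ref{key} also yields the formula of \cite[\S 8]{Sp-slices}, which
for strongly dualizable $X$ is in \cite{NSO}. The hypothesis $\SlMGL$ is not
needed here. We place $L_n$ and $M_n$ in cohomological bidegree $(-2n,-n)$.

\begin{cor}
Let $\EE$ be a Landweber spectrum for $M$. For compact $X \in \SH(S)$ there is
an isomorphism, natural in $X$,
$$\MGL^{**}(X) \otimes_L M \cong \EE^{**}(X).$$
\end{cor}
\begin{proof}
For $j \in \integers$ apply Proposition \ref{key} to $F=[X,(-)[j]]$. Then
$F_n(Y)=Y^{j-2n,-n}(X)$, and each bidegree occurs for exactly one pair $(j,n)$.
An element of $L_k$ acts on every $\MGL_*(C^\vee)$ through the multiplication
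map $\Sigma_T^k\MGL \to \MGL$ which it defines. Since (\ref{formula}) is natural
in $Y$, the $L$-module structure on $F_*(\MGL)$ is the usual one. Finally, a
transformation $\tau \colon F \to F'$ induces the functor
$(C,c) \mapsto (C,\tau c)$ on index categories, which is compatible with
(\ref{formula}). So $\theta_F$ is natural in $F$, and hence in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, A variant of E.~H. Brown's representability theorem,
{\em Topology} 10 (1971), 185--198.

\bibitem{BH}
T. Bachmann and M.~J. Hopkins, Motivic Eilenberg--Mac Lane spaces at the
characteristic, preprint, 2026, arXiv:2611.02320.

\bibitem{DI}
D. Dugger and D.~C. Isaksen, Motivic cell structures,
{\em Algebr. Geom. Topol.} 5 (2005), 615--652.

\bibitem{Emming}
K. Emming, Filtrations in $\mathbb{C}$-motivic stable homotopy theory,
preprint, 2026, arXiv:2608.04877.

\bibitem{Heard}
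D. Heard, On equivariant and motivic slices,
{\em Algebr. Geom. Topol.} 19 (2019), 3641--3681.

\bibitem{HPS}
M. Hovey, J.~H. Palmieri and N.~P. Strickland, Axiomatic stable homotopy theory,
{\em Mem. Amer. Math. Soc.} 128 (1997), no. 610.

\bibitem{HS}
M. Hovey and N.~P. Strickland, Morava $K$-theories and localisation,
{\em Mem. Amer. Math. Soc.} 139 (1999), no. 666.

\bibitem{Hoyois}
M. Hoyois, From algebraic cobordism to motivic cohomology,
{\em J. Reine Angew. Math.} 702 (2015), 173--226.

\bibitem{Krause}
H. Krause, Smashing subcategories and the telescope conjecture -- an algebraic
approach, {\em Invent. Math.} 139 (2000), 99--133.

\bibitem{Levine}
M. Levine, The homotopy coniveau tower, {\em J. Topol.} 1 (2008), 217--267.

\bibitem{NSO}
N. Naumann, M. Spitzweck and P.~A. {\O}stv{\ae}r, Motivic Landweber exactness,
{\em Doc. Math.} 14 (2009), 551--593.

\bibitem{NSO2}
N. Naumann, M. Spitzweck and P.~A. {\O}stv{\ae}r, Chern classes, $K$-theory and
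Landweber exactness over nonregular base schemes, in {\em Motives and algebraic
cycles}, Fields Inst. Commun. 56, Amer. Math. Soc., 2009, 307--317.

\bibitem{Pelaez}
P. Pelaez, Multiplicative properties of the slice filtration,
{\em Ast\'erisque} 335 (2011).

\bibitem{Sp-rel}
M. Spitzweck, Relations between slices and quotients of the algebraic cobordism
spectrum, {\em Homology Homotopy Appl.} 12 (2010), 335--351.

\bibitem{Sp-slices}
M. Spitzweck, Slices of motivic Landweber spectra,
{\em J. K-Theory} 9 (2012), 103--117; arXiv:0805.3350.

\bibitem{SO}
M. Spitzweck and P.~A. {\O}stv{\ae}r, The Bott inverted infinite projective
space is homotopy algebraic $K$-theory,
{\em Bull. Lond. Math. Soc.} 41 (2009), 281--292.

\bibitem{Voe}
V. Voevodsky, Open problems in the motivic stable homotopy theory, I, in
{\em Motives, polylogarithms and Hodge theory, Part I}, Int. Press, 2002, 3--34.

\end{thebibliography}

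\end{document}
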